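\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[numbers,compress]{natbib}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{T-Duality Effects in $(2+1)$-dimensional Electrodynamics with Dynamical Charges:
String Breaking and Confinement at Every Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $2+1$ dimensions, T-duality removes the short-distance singularity of the tree-level
potential between static charges, but leaves its logarithmic growth at large distances.
We add dynamical scalar fields of mass $m$ and charge $g$, construct the resulting
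Euclidean theory without expanding in $g$, and prove upper and lower bounds on the
potential between probes $\pm Q$. At every coupling the potential is quadratic near the
origin. It is finite at both ends if and only if $Q$ is an integer multiple of $g$.
Otherwise it grows logarithmically, with a coefficient controlled by the distance from
$Q$ to the nearest multiple of $g$. At weak coupling the bounds meet and give the leading
form of the potential uniformly in the separation, including a sequence of string
breakings. In particular, a proposed mechanism for the complete screening of fractional
charges does not operate in this theory.
\end{abstract}

\section{Introduction}

The Coulomb potential of planar electrodynamics is a logarithm, so it diverges at both
small and large separations. The two divergences raise different questions. The first
concerns the short-distance structure of the theory. The second signals confinement, and
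one wants to know whether it survives the creation of charged pairs.

T-duality addresses the first question. In Padmanabhan's formulation, a path of proper
time $s$ acquires the weight $e^{-l_0^2/4s}$, where $l_0$ is the zero-point length
\cite{Pad}. The same propagator arises from closed strings \cite{FSP}, and it leads to a
nonlocal version of Maxwell's theory \cite{GN22}. Gaete and Nicolini \cite{GN25} recently
studied this theory in $2+1$ dimensions. They found that the potential between external
charges is finite at the origin and still logarithmic at infinity, and they suggested that
a further duality correction might make it finite at both ends. Their calculation is at
tree level, with no dynamical matter. Its closed form is $Q^2U(r)$, where
\begin{equation}
U(r)=\frac1{4\pi}\ln\Big(1+\frac{r^2}{l_0^2}\Big).
\label{eq:U}
\end{equation}
This profile had been used earlier by Jusufi \cite{Jus}. T-duality corrections to matter
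loops have been computed perturbatively \cite{SSP,SP}.

With dynamical matter, conflicting answers have been given to the second question, even in
the local theory. Resumming the vacuum polarization of massive scalars leaves the
logarithm in place \cite{Dal}, but this approximation misses pair creation in the field of
the probes. Diakonov and Zarembo \cite{DZ} argued that pair creation screens every probe
completely, including a fractional one. Duality arguments near the Higgs transition
indicate instead that long-distance physics depends on the fractional part of the charge
\cite{Met}. On the rigorous side, logarithmic confinement is known for three-dimensional
lattice theories in which no dynamical field carries the relevant charge
\cite{GJ,Fr,Cha}. For the compact lattice Higgs model, there are perimeter laws for
integer probes and area laws for fractional ones in part of the phase diagram \cite{For}.
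We know of no corresponding theorem for a noncompact theory with dynamical charges.

Here we answer both questions nonperturbatively in T-dual scalar electrodynamics. For
probes $\pm Q$ and dynamical particles of mass $m$ and charge $g$, we bound the static
potential $V(r)$ from above and below by expressions of the form
\begin{equation}
V_*(r)=\min_{j=0,1,2,\dots}\big\{(Q-jg)^2\,U(r)+2mj\big\}.
\label{eq:Vstar}
\end{equation}
The bounds hold for all $r$ and all $g$. They show that $V$ is bounded exactly when $Q/g$
is an integer, and that $V/V_*\to1$ uniformly in $r$ as $g\to0$ at fixed $Q/g$.

Several of our tools are classical. They are Symanzik's loop representation \cite{Sym},
Ginibre's inequality \cite{Gin} as applied to charged systems in \cite{FP,BFS}, Feynman's
variational method \cite{Fey}, and the complex translation of McBryan and Spencer
\cite{MS}. A fixed complex translation does not detect charge quantization. Following an
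idea used for the Coulomb gas in \cite{FS}, we therefore choose the translation after
expanding in the charges. The new step is to choose it from the linking numbers of the
worldlines with rings around the probes, in such a way that a single estimate covers all
scales and retains the pair threshold $2m$.

Section~\ref{sec:model} defines the theory and gives two basic inequalities.
Section~\ref{sec:pot} states and proves the bounds on the potential, and
Section~\ref{sec:concl} discusses them. Appendix~\ref{sec:app} contains the estimates on
Brownian loops used in the proofs.

\section{T-Duality Effects with Dynamical Charges}
\label{sec:model}

We work in Euclidean space with $x=(\bx,\tau)\in\mathbb R^3$. The photon action is
$\frac14\int F_{\mu\nu}\cO F_{\mu\nu}$, with $\cO(k)=[l_0kK_1(l_0k)]^{-1}$
\cite{GN22,GN25}. The function $\cO$ increases from $\cO(0)=1$ and grows exponentially.
Between conserved currents the propagator is $\delta_{\mu\nu}G$, where
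\begin{equation}
\hat G(k)=\frac1{k^2\cO(k)}=\int_0^\infty ds\,e^{-sk^2-l_0^2/4s},
\qquad
G(x)=\frac1{4\pi\sqrt{x^2+l_0^2}} .
\end{equation}
Currents form a real Hilbert space with
$\langle J,J'\rangle=\iint J_\mu(x)G(x-y)J'_\mu(y)$. The free photon is the Gaussian
process with $\E\,e^{iA(J)}=e^{-\|J\|^2/2}$. We identify an oriented path with its unit
current, and write $a(\gamma)=\oint_\gamma a$ for a vector field $a$.

Let $\Gamma$ be the rectangle that runs from $\tau=0$ to $\tau=T$ at $\bx_1$ and returns
at $\bx_2$, with $|\bx_1-\bx_2|=r$. Then
\begin{equation}
\lim_{T\to\infty}\frac{\|\Gamma\|^2}{2T}
=\int_{-\infty}^{\infty}d\tau\,\big[G(\mathbf 0,\tau)-G(\bx_1-\bx_2,\tau)\big]=U(r).
\label{eq:tree}
\end{equation}
This evaluates the integral (12) of \cite{GN25}, with the convention $V(0)=0$.\footnote{%
Eq.~(18) of \cite{GN25} has a different normalization and contains a term $r^2\ln r$,
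which \eqref{eq:U} does not. In the limit taken after Eq.~(16) there, the
$O(\varepsilon)$ part of the incomplete Gamma function is dropped although it is
multiplied by $2/\varepsilon$. Finiteness at the origin is unaffected.}

We now add $N$ complex scalar fields of bare mass $m>0$ and charge $g>0$, without
self-interaction. We use the T-dual proper-time prescription of \cite{SSP}, which is gauge
invariant. Integrating out the scalars multiplies the photon measure by the exponential of
\begin{equation}
N\int_0^\infty\frac{ds}{s}\,e^{-m^2s-l_0^2/4s}\operatorname{Tr}e^{s(\nabla-igA)^2}
=\int\nu(d\gamma)\cos gA(\gamma),
\end{equation}
where, by the Feynman--Kac--It\^o formula,
\begin{equation}
\nu(d\gamma)=N\,\frac{ds}{s}\,\frac{e^{-m^2s-l_0^2/4s}}{(4\pi s)^{3/2}}\,d^3x\,
P_{x,s}(d\gamma).
\label{eq:nu}
\end{equation}
Here $P_{x,s}$ is the law of the Brownian bridge from $x$ to $x$ of duration $s$, with
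generator $\Delta=\nabla^2$. Line integrals are Stratonovich integrals. Since $\hat G$
decays exponentially, \eqref{eq:BDG} shows that $\|\gamma\|<\infty$ almost surely.

Call a measure on loops \emph{admissible} if it is finite and invariant under reversal of
orientation. The restriction $\nu_\Lambda$ of $\nu$ to loops inside a bounded region
$\Lambda$ is admissible, because the T-duality weight suppresses small $s$. For admissible
$\mu$, define
\begin{align}
Z_\mu(J)&=\E\Big[e^{iA(J)+\int\mu(d\gamma)\cos gA(\gamma)}\Big]\nonumber\\
&=\sum_{n\ge0}\frac1{n!}\int\mu(d\gamma_1)\cdots\mu(d\gamma_n)\,
e^{-\frac12\|J+g\sum_i\gamma_i\|^2},
\label{eq:Z}
\end{align}
and $W_\mu(J)=Z_\mu(J)/Z_\mu(0)$. The series converges, all its terms are nonnegative, and
$0<W_\mu\le1$. The next two lemmas are the inequalities of \cite{Gin,FP} and \cite{MS} in
the present setting.

\begin{lemma}\label{lem:mono}
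If $\mu\le\mu'$ are admissible, then $W_\mu(J)\le W_{\mu'}(J)$.
\end{lemma}

\begin{proof}
Interpolate linearly between $\mu$ and $\mu'$. The derivative of $W$ is the integral
against $\mu'-\mu$ of the covariance of $\cos A(J)$ and $\cos gA(\gamma)$. Write this
covariance using an independent copy $A'$. Under the free measure, the fields
$B_\pm=(A\pm A')/2$ are independent and identically distributed, and
\[
\cos A-\cos A'=-2\sin B_+\sin B_-,\qquad \cos A+\cos A'=2\cos B_+\cos B_- .
\]
After the exponential is expanded, each term is a positive multiple of the square of a
real expectation.
\end{proof}

It follows that the infinite-volume generating functional
$W(J)=\lim_{\Lambda\uparrow\mathbb R^3}W_{\nu_\Lambda}(J)$ exists at every coupling. It
does not depend on how $\Lambda$ grows, and $W\ge W_\mu$ for every admissible $\mu\le\nu$.
We define the static potential by the Wilson loop:
\begin{equation}
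V(r)=\text{any limit point of }-\frac1T\ln W(Q\Gamma)\text{ as }T\to\infty .
\end{equation}
All statements below hold for every such limit point. Note that $V\ge0$.

\begin{lemma}\label{lem:shift}
For admissible $\mu$ and any current $I$ of finite norm,
\[
\ln W_\mu(J)\le-\langle I,J\rangle+\tfrac12\|I\|^2
+\int\mu(d\gamma)\big[\cosh(g\langle I,\gamma\rangle)-1\big].
\]
\end{lemma}

\begin{proof}
Assume the last integral is finite. In each term of \eqref{eq:Z}, use
$e^{-\|K\|^2/2}=e^{\|I\|^2/2-\langle I,K\rangle}\,\E\,e^{iA(K-I)}$. Resumming gives
\[
Z_\mu(J)=e^{\frac12\|I\|^2-\langle I,J\rangle}\,
\E\Big[e^{iA(J-I)}\exp\int\mu(d\gamma)\,e^{igA(\gamma)-g\langle I,\gamma\rangle}\Big].
\]
By reversal symmetry, the real part of the last integral is
$\int\mu\cos(gA(\gamma))\cosh(g\langle I,\gamma\rangle)$. Take absolute values and use
$\cos\alpha\cosh\beta\le\cos\alpha+\cosh\beta-1$.
\end{proof}

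We will specify $I$ through a vector field $a$, setting $I=\cO\curl\curl a$. Then
$\langle I,J\rangle=a(J)$ for conserved $J$, and
\begin{equation}
\|I\|^2=\int\frac{d^3k}{(2\pi)^3}\,\cO(k)\,|\widehat{\curl a}|^2 .
\label{eq:CM}
\end{equation}
We also need the second-order term of the scalar heat trace, which is the standard
worldline formula for vacuum polarization \cite{Sch}:
\[
\int d^3x\,\E_{x,s}\,a(\gamma)^2
=s^2\int\frac{d^3k}{(2\pi)^3}\,|\widehat{\curl a}|^2
\int_0^1du\,(1-2u)^2e^{-su(1-u)k^2}.
\]
The $u$ integral is at most $1/3$. Integrating over $s$ as in \eqref{eq:nu} gives
\begin{equation}
g^2\int\nu(d\gamma)\,a(\gamma)^2\le(\epsilon-1)\int d^3x\,|\curl a|^2,
\qquad
\epsilon\equiv1+\frac{Ng^2e^{-ml_0}}{24\pi m}.
\label{eq:eps}
\end{equation}
Thus $\epsilon$ is the one-loop dielectric constant of the vacuum.

\section{Calculation of the Nonperturbative Static Potential}
\label{sec:pot}

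From now on we use units in which $l_0=1$, and write $Q=qg$ with $q>0$. Constants $C$ may
change from line to line. They depend on $m$, $N$, $q$ and any parameter shown as a
subscript, but never on $g$, $r$, $T$ or $\Lambda$. Minima over $j$ run over the
nonnegative integers.

\begin{theorem}
For every $g>0$, $r>0$ and $0<\eta<1$,
\begin{align}
V(r)&\le\min_j\Big\{(Q-jg)^2U(r)+j\big[2m+C(g+g^2)\big]\Big\},
\label{eq:upper}\\
V(r)&\ge\min_j\Big\{\frac{(Q-jg)^2}{\epsilon+\eta}\,U(r)+2(1-\eta)mj\Big\}
-C_\eta(g^2+g^8).
\label{eq:lower}
\end{align}
Moreover, for every $r_1>0$, if $r\le r_1$ and $g^2r\le1/C_{r_1}$, then
\begin{equation}
V(r)\ge\frac{Q^2}{\epsilon}\,U(r)-C_{r_1}g^8r^4 .
\label{eq:short}
\end{equation}
\end{theorem}

\begin{corollary}
Let $\delta=\dist(Q,g\mathbb Z)$.
\begin{enumerate}
\item[(a)] At every coupling, all limit points of $V(r)/r^2$ as $r\to0$ lie between
$Q^2/(4\pi\epsilon)$ and $Q^2/(4\pi)$.
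\item[(b)] At every coupling, $V$ is bounded on $(0,\infty)$ if and only if $\delta=0$.
In all cases,
\begin{equation}
\frac{\delta^2}{2\pi\epsilon}\le\liminf_{r\to\infty}\frac{V(r)}{\ln r}
\le\limsup_{r\to\infty}\frac{V(r)}{\ln r}\le\frac{\delta^2}{2\pi}.
\label{eq:log}
\end{equation}
\item[(c)] As $g\to0$ at fixed $q$, $m$ and $N$, one has
$\sup_{r>0}|V(r)/V_*(r)-1|\to0$.
\end{enumerate}
\end{corollary}

\subsection{Upper bound}

The case $j=0$ of \eqref{eq:upper} follows from Lemma~\ref{lem:mono} with $\mu=0$ and from
\eqref{eq:tree}. For $j\ge1$, we keep only those configurations in which $j$ worldlines
follow $\Gamma$ in the opposite direction.

\emph{A trial worldline.}
Let $L=2(r+T)$, fix $h_0>0$, and put $n=\lceil L/(2mh_0)\rceil$. Choose $s$ uniformly in
$[L/2m,\,L/2m+1]$ and set $h=s/n$, so that $h\to h_0$ as $T\to\infty$. Let $\xi_t$,
$0\le t\le s$, traverse $-\Gamma$ at the constant speed $L/s\le2m$.

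Let $y_1,\dots,y_n$ be independent centered Gaussian vectors of variance $h$ per
component, indexed cyclically. Let $Y_t$ be the closed path obtained by joining the points
$Y_{ih}=y_i$ by independent Brownian bridges. A fraction $u$ of the way through a step,
each component of $Y_t$ has variance
\[
h[(1-u)^2+u^2]+2hu(1-u)=h .
\]
Let $P$ be the law of the loop $\gamma=\xi+Y$. By the Cameron--Martin formula, its density
$F=dP/d\nu$ is given by
\[
\ln F=\ln\frac sN+\frac1{4s}+m^2s+\frac{L^2}{4s}+\frac{3n}2\ln2
-\sum_i\frac{y_i\cdot y_{i+1}}{2h}+\frac12\int\dot\xi\cdot dY .
\]
The last two terms have mean zero and variance $O(T)$, and $m^2s+L^2/4s=mL+o(1)$. Hence,
with $\ln_+=\max(\ln,0)$,
\begin{equation}
\E_P\ln_+F\le(2m+C/h_0)\,T+o(T).
\label{eq:entropy}
\end{equation}

Let $\bar F$ be $F$ evaluated on the reversed loop, and set $\mu=\min(1,F+\bar F)\,\nu$.
This measure is admissible and has mass at most $2$, so $Z_\mu(0)\le e^2$. It also
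satisfies $e^{-\ln_+F}P\le\mu\le\nu$. Keep only the term of order $j$ in \eqref{eq:Z} and
apply Jensen's inequality:
\begin{equation}
-\ln W(Q\Gamma)\le2+\ln j!+j\,\E_P\ln_+F
+\tfrac12\,\E\,\big\|Q\Gamma+g\textstyle\sum_{i=1}^j\gamma_i\big\|^2,
\label{eq:jensen}
\end{equation}
where the $\gamma_i$ are independent with law $P$.

\emph{Its energy.}
Condition on the durations. The mean current of a trial loop is
\[
\E\,\hat\gamma(k)=-e^{-hk^2/2}\,\hat\Gamma(k).
\]
Indeed, the $d\xi$ part of $\oint e^{-ik\cdot(\xi+Y)}\circ(d\xi+dY)$ has this mean. The
mean of the $dY$ part is parallel to $k$, since the law of $Y$ is rotation invariant. It is
also orthogonal to $k$, since $\gamma$ and $\Gamma$ are conserved. It therefore vanishes.

For $0\le\alpha\le jg$ we have $(Q-\alpha)^2\le(Q-jg)^2+2Q(jg-\alpha)$. Apply this with
$\alpha=g\sum_ie^{-h_ik^2/2}$, and use $1-e^{-h_ik^2/2}\le h_0k^2$ for large $T$. This
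gives
\[
\big\|Q\Gamma+g\textstyle\sum_i\E\gamma_i\big\|^2
\le(Q-jg)^2\|\Gamma\|^2
+2Qjgh_0\displaystyle\oint_\Gamma\!\oint_\Gamma(-\Delta G)(x-x')\,dx\cdot dx' .
\]
The double integral is at most $CL$, because $-\Delta G=3/[4\pi(x^2+1)^{5/2}]$.

To bound the fluctuations, split $\gamma$ into its $n$ steps $\gamma^{(i)}$. The drift in
one step moves the path by at most $2mh+|y_{i+1}-y_i|$, and \eqref{eq:BDG} bounds the
bridge part. Thus $\E|\hat\gamma^{(i)}(k)|^2\le C(h+h^2+h^2k^2)$, and hence
$\E\|\gamma^{(i)}\|^2\le Ch(1+h)$. Nonadjacent steps are independent, so
\[
\E\|\gamma-\E\gamma\|^2\le3\sum_i\E\|\gamma^{(i)}\|^2\le C(1+h_0)L .
\]
Inserting these bounds and \eqref{eq:entropy} into \eqref{eq:jensen}, we obtain
\[
V(r)\le(Q-jg)^2U(r)+j\big[2m+C/h_0+Cg^2(1+h_0)\big].
\]
The choice $h_0=1/g$ proves \eqref{eq:upper}.

\subsection{Lower bound}

The physical idea is Gauss' law: the charge inside a ring around a probe belongs to
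$Q+g\mathbb Z$ in every configuration. Since $\cO$ grows exponentially, a translation of
finite norm cannot be sharply localized. We must therefore smear the rings and control the
resulting violation of charge quantization.

In this subsection, constants may also depend on $\eta$. Put $\epsilon'=\epsilon+\eta$,
$m'=(1-\eta)m$ and $\kappa=q+1$. Choose $\sigma$, independently of $g$, so large that
\begin{equation}
\cO(k)e^{-2\sigma k^2}\le1+\eta\ \text{ for all }k,
\qquad \frac{m}{\sqrt{4\pi\sigma}}\le\frac{\eta m^2}4 .
\label{eq:sigma}
\end{equation}
Let $R=R_0(1+g^2)$, where $R_0\ge1$ will be fixed in Step 5. If $r\le2R$, then
$Q^2U(r)\le C(g^2+g^8)$, and \eqref{eq:lower} follows from $V\ge0$. We assume $r>2R$.

\emph{Step 1: Rings.}
A label $z=(i,\rho,\theta)$, with $i\in\{1,2\}$, $R\le\rho\le r/2$ and $0\le\theta\le T$,
denotes the ring of radius $\rho$ around $\bx_i$ at time $\theta$. Put
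\[
\int dz=\sum_i\int\frac{d\rho\,d\theta}{2\pi\rho},\qquad
\int dz\,1=2T\ell,\qquad \ell=\frac1{2\pi}\ln\frac r{2R}.
\]
Define
\begin{equation}
u_z(\bx)=e^{\sigma\Delta}\mathbf 1_{|\bx-\bx_i|<\rho},\qquad
v_z(\tau)=e^{\sigma\Delta}\mathbf 1_{\tau>\theta},\qquad
a_z=\pm u_z\,dv_z,
\label{eq:az}
\end{equation}
with the upper sign for $i=1$ and the lower sign for $i=2$. The number
$n_z(\gamma)=a_z(\gamma)$ is the smeared linking number of $\gamma$ with the ring. Let
$[n_z]$ be a nearest integer, and let $d_z=|n_z-[n_z]|$.

If $i'$ denotes the other probe, then
$n_z(\Gamma)=[u_z(\bx_i)-u_z(\bx_{i'})][v_z(T)-v_z(0)]$. The tail bounds \eqref{eq:tails}
give $|1-n_z(\Gamma)|\le C(e^{-\rho}+e^{-\theta}+e^{\theta-T})$, so
\begin{equation}
\int dz\,|1-n_z(\Gamma)|\le C(T+\ln r).
\label{eq:source}
\end{equation}

For a measurable function $\phi$ with $|\phi|\le\kappa$, consider the field
$a=g\int dz\,\phi(z)a_z$. Before smearing, its curl is azimuthal around each probe, with
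magnitude $g|\phi|/2\pi\rho$. The two families of rings occupy disjoint regions, so the
unsmeared curl has squared $L^2$ norm $g^2\int dz\,\phi^2$. By \eqref{eq:CM},
\eqref{eq:eps} and \eqref{eq:sigma},
\begin{equation}
\|I\|^2+g^2\int\nu(d\gamma)\,a(\gamma)^2\le\epsilon'g^2\int dz\,\phi^2 .
\label{eq:cost}
\end{equation}

\emph{Step 2: Small and large loops.}
Define
\[
S(\gamma)=\kappa g^2\int dz\,|n_z(\gamma)|,
\]
so that $|ga(\gamma)|\le S(\gamma)$ for every allowed $\phi$. Let $\mu_0$ and $\mu_1$ be the
restrictions of $\nu_\Lambda$ to $\{S\le1\}$ and $\{S>1\}$. Both are admissible. Expand
\eqref{eq:Z} in $\mu_1$ and use $Z_{\nu_\Lambda}(0)\ge Z_{\mu_0}(0)$:
\begin{equation}
W_{\nu_\Lambda}(Q\Gamma)\le\sum_{n\ge0}\frac1{n!}
\int\mu_1(d\gamma_1)\cdots\mu_1(d\gamma_n)\,W_{\mu_0}(J),
\quad J=Q\Gamma+g\sum_{b=1}^n\gamma_b .
\label{eq:expand}
\end{equation}
We apply Lemma~\ref{lem:shift} to each integrand separately. For $|x|\le1$ one has
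$\cosh x-1\le x^2/2+x^4$. Together with \eqref{eq:cost}, this gives
\begin{equation}
\ln W_{\mu_0}(J)\le-g^2\int dz\,\Big[\phi\,\Phi_z-\frac{\epsilon'}2\phi^2\Big]
+\int\nu\,S^4,
\label{eq:onebound}
\end{equation}
where $\Phi_z=q\,n_z(\Gamma)+\sum_bn_z(\gamma_b)$. We are free to let $\phi$ depend on
$\gamma_1,\dots,\gamma_n$.

\emph{Step 3: Charge quantization.}
Put $w=g^2\ell/\epsilon'$. Let $j\ge0$ be an integer that minimizes
$E(j)=w(q-j)^2+2m'j$, and set
\[
p=q-j,\qquad \beta=\min(q,\,m'/w).
\]
Then
\begin{equation}
|p|\le q,\qquad|\beta-p|\le\tfrac12,\qquad w\beta\le m',\qquad w\beta j=m'j .
\label{eq:beta}
\end{equation}
The first relation follows from $E(j)\le E(0)$, and the third from the definition of
$\beta$. The inequality $E(j)\le E(j+1)$ gives $m'/w\ge p-\frac12$, which settles the other
two when $j=0$. If $j\ge1$, then $E(j)\le E(j-1)$ gives $m'/w\le p+\frac12<q$. In that case
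$\beta=m'/w$, and both relations follow.

Define the integer $M_z=j+\sum_b[n_z(\gamma_b)]$, and choose
\[
\phi(z)=\frac{p+\sgn M_z}{\epsilon'},\qquad \sgn0=0 .
\]
Then $|\phi|\le\kappa$. Because $M_z$ is an integer,
\begin{align}
\epsilon'\Big[\phi\,(p+M_z)-\frac{\epsilon'}2\phi^2\Big]
&=\frac{p^2}2+pM_z+|M_z|-\frac{(\sgn M_z)^2}2\nonumber\\
&\ge\frac{p^2}2+pM_z+\frac{|M_z|}2\ \ge\ \frac{p^2}2+\beta M_z .
\label{eq:key}
\end{align}
The right-hand side is a constant plus a sum over the individual loops. This will allow us
to resum \eqref{eq:expand}.

\emph{Step 4: Resummation.}
We have
\[
|\Phi_z-p-M_z|\le q\,|1-n_z(\Gamma)|+\sum_bd_z(\gamma_b),
\]
and, by \eqref{eq:beta}, the constant part of \eqref{eq:key} contributes
\[
\frac{g^2}{\epsilon'}\int dz\,\Big(\frac{p^2}2+\beta j\Big)=T\,E(j).
\]
Replace $[n_z]$ by $n_z$ in the term linear in $\beta$. This produces a further error of at
most $\kappa g^2\int dz\,d_z$ for each loop. Using \eqref{eq:source}, the bound
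\eqref{eq:onebound} becomes
\[
\ln W_{\mu_0}(J)\le-TE(j)+Cg^2(T+\ln r)+\int\nu\,S^4
+\sum_b\big[D(\gamma_b)-a_*(\gamma_b)\big],
\]
where
\[
D(\gamma)=2\kappa g^2\int dz\,d_z(\gamma),\qquad
a_*=\frac{g^2\beta}{\epsilon'}\int dz\,a_z .
\]
The series \eqref{eq:expand} now exponentiates. Since $\mu_1\le S^4\nu$, we obtain,
uniformly in $\Lambda$,
\begin{equation}
\ln W_{\nu_\Lambda}(Q\Gamma)\le-TE(j)+Cg^2(T+\ln r)
+\int\nu\,S^4\big(1+e^{D-a_*(\gamma)}\big).
\label{eq:resum}
\end{equation}

\emph{Step 5: The remainder.}
We show that the last integral is at most $Cg^8T$. Norms $\|\cdot\|_\lambda$ refer to
$L^\lambda(P_{x,s})$. By H\"older's inequality,
\begin{equation}
\E_{x,s}\big[S^4e^{D-a_*(\gamma)}\big]
\le\|S\|_{8/\eta}^4\;\|e^{D}\|_{2/\eta}\;\|e^{-a_*(\gamma)}\|_{1/(1-\eta)} .
\label{eq:holder}
\end{equation}

For the first factor, integrate \eqref{eq:nz} over $z$. With
$\psi(\tau)=\int_0^Td\theta\,(1+|\theta-\tau|)^{-2}$, this gives
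\[
\|S\|_{8/\eta}\le Cg^2(1+s)^3\,\psi(\tau)\sum_i\frac1{1+|\bx-\bx_i|} .
\]
Since $\psi\le2$ and $\int\psi=2T$, it follows that
\[
\int d^3x\,\|S\|_{8/\eta}^4\le Cg^8(1+s)^{12}\,T .
\]

For the second factor, note that
$D\le(\kappa g^2/\pi R)\sum_i\int d\rho\,d\theta\,d_z$ and $g^2/R\le1/R_0$. By
\eqref{eq:dz}, we can fix $R_0$, independently of $g$, such that
\[
\|e^D\|_{2/\eta}\le Ce^{\eta m^2s/4}.
\]

For the third factor, observe that $a_*=f_*(\bx)\chi(\tau)\,d\tau$, where
$\chi=e^{\sigma\Delta}\mathbf 1_{[0,T]}$. The two probes contribute to $f_*$ with opposite
signs, so $|f_*|\le w\beta\le m'$. Hence $|a_*|\le m'$ and, by \eqref{eq:sigma},
$|\dive a_*|\le\eta m^2/4$. Applying \eqref{eq:expmom} to $-a_*/(1-\eta)$ gives
\[
\|e^{-a_*(\gamma)}\|_{1/(1-\eta)}\le C(1+s)^{3/2}e^{(1-\eta)m^2s+\eta m^2s/4}.
\]

The exponential factors in \eqref{eq:holder} multiply to $e^{(1-\eta/2)m^2s}$. They are
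therefore integrable against the weight $s^{-5/2}e^{-m^2s-1/4s}$ in \eqref{eq:nu}. The term
$\int\nu S^4$ is bounded using the first factor alone. This proves the claim.

Letting $\Lambda\uparrow\mathbb R^3$ and then $T\to\infty$ in \eqref{eq:resum}, we find
$V(r)\ge E(j)-C(g^2+g^8)$. Finally, $U(r)-\ell\le C\ln(2R)$ and $|p|\le q$. Replacing
$\ell$ by $U(r)$ in $E(j)$ therefore costs at most $Cg^2\ln(2R)\le C(g^2+g^8)$. This proves
\eqref{eq:lower}.

\subsection{Short distances}

Here constants may depend on $r_1$. Apply Lemma~\ref{lem:shift} with $J=Q\Gamma$ and
$I=J/\epsilon$, which corresponds to the divergence-free field $a=G*I$. Use
$\cosh x-1\le x^2/2+x^4e^{|x|}$, together with \eqref{eq:CM}, \eqref{eq:eps} and
$\cO\ge1$. The result is
\begin{equation}
\ln W(Q\Gamma)\le-\frac{Q^2\|\Gamma\|^2}{2\epsilon}
+\int\nu(d\gamma)\,\big(ga(\gamma)\big)^4e^{|ga(\gamma)|}.
\label{eq:shortW}
\end{equation}
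By Stokes' theorem and $|\nabla G|\le C(1+|x|)^{-2}$, for $r\le r_1$ we have
\[
|ga(x)|\le Cg^2r\,\Psi(x),\qquad
\Psi(x)=\int_0^T\frac{d\theta}{(1+|x-(\bx_1,\theta)|)^2}.
\]
This function satisfies $\Psi\le2$ and $\Psi(x')\le(1+|x-x'|)^2\Psi(x)$. Young's inequality
in the variable $\tau$ gives $\int d\tau\,\Psi^4\le CT(1+|\bx-\bx_1|)^{-4}$, so
$\int d^3x\,\Psi^4\le CT$. By \eqref{eq:BDG},
\[
\|ga(\gamma)\|_8\le Cg^2r(1+s)^2\Psi(x).
\]
If $g^2r$ is small enough, then $2|ga|\le m$ everywhere, and \eqref{eq:expmom} gives
$\|e^{|ga(\gamma)|}\|_2\le C(1+s)e^{m^2s/2}$. By the Cauchy--Schwarz inequality, the
integral in \eqref{eq:shortW} is at most $Cg^8r^4T$. This proves \eqref{eq:short} and
completes the proof of the Theorem.

\subsection{Proof of the Corollary}

Part (a) follows from \eqref{eq:short} and the case $j=0$ of \eqref{eq:upper}. For (b),
take for $j$ in \eqref{eq:upper} an integer nearest to $q$. This gives the upper bound in
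\eqref{eq:log}, and boundedness when $\delta=0$. The minimum in \eqref{eq:lower} is at
least $\delta^2U(r)/(\epsilon+\eta)$. Letting $r\to\infty$ and then $\eta\to0$ gives the
lower bound.

For (c), the bound \eqref{eq:upper} gives $V/V_*\le1+C(g+g^2)$. Next, note that
$V_*(r)\ge\min\{Q^2U(r),2m\}$ and that $\epsilon\to1$ as $g\to0$. Hence \eqref{eq:lower}
yields
\[
\liminf_{g\to0}\ \inf_{r\ge r_1}\frac{V(r)}{V_*(r)}\ge1-\eta-\frac{C_\eta}{q^2U(r_1)} .
\]
For $r\le r_1$ and small $g$, the inequality $V_*\le Q^2U$ and \eqref{eq:short} give
$V/V_*\ge1/\epsilon-C_{r_1}g^6$. Letting $r_1\to\infty$ and then $\eta\to0$ finishes the
proof.

\section{Conclusions}
\label{sec:concl}

The short-distance finiteness found at tree level in \cite{GN25} holds in the interacting
theory at every coupling. Dynamical charges can reduce the coefficient of $r^2$ at the
origin by at most the factor $\epsilon$. The potential finite at both ends, which was
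envisaged in \cite{GN25}, is also realized, and it requires no second duality
transformation. The zero-point length regulates the origin, while pair creation regulates
large distances. This happens precisely when the probe charge is a multiple of $g$.

At weak coupling, the potential is given to leading order by \eqref{eq:Vstar} at all
distances. The minimizing number of pairs jumps from $j-1$ to $j$ at the separations
\begin{equation}
\ln\frac{r_j}{l_0}\simeq\frac{4\pi m}{g^2(2q-2j+1)},\qquad 1\le j<q+\tfrac12 .
\end{equation}
The tree-level potential is thus accurate up to an exponentially large distance when
$q>1/2$, and at all distances when $q\le1/2$. After the last breaking, the residual charge
$\delta$ remains logarithmically confined.

This behavior differs from the complete screening proposed in \cite{DZ}. That argument was
made for the local theory, but it involves only distances much larger than a cutoff and
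would apply equally at $l_0>0$. There its conclusion is excluded by \eqref{eq:log}. The
reason can be seen in Eq.~(4.6) of \cite{DZ}, which uses the Coulomb energy of the
\emph{mean} charge density. A superposition can make the mean charge near a probe vanish.
The energy, however, involves the mean of its square, which is at least $\delta^2$.

Some questions remain. We have bounded every limit point of $-T^{-1}\ln W$, without proving
that the limit exists. At strong coupling, \eqref{eq:log} determines the coefficient of the
logarithm only within a factor $\epsilon$. Our results concern fixed $l_0>0$ and positive
bare mass. The limit $l_0\to0$, which requires mass renormalization, and the
superconducting phase, which requires a scalar self-interaction, lie beyond them.

\appendix

\section{Estimates for Brownian Loops}
\label{sec:app}

Let $B_t$ be Brownian motion from $x$ with generator $\Delta$, and let $p_t$ be its heat
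kernel. The Stratonovich integral $\int a\circ dB$ is the sum of $\int\dive a\,dt$ and a
martingale with quadratic variation $2\int|a|^2dt$; see \cite{RY} for the stochastic
calculus used here. If $|a|\le M$ and $|\dive a|\le M'$, then
\begin{equation}
\E\exp\int_0^ta\circ dB\le e^{(M^2+M')t}.
\label{eq:free}
\end{equation}

On $[0,s/2]$, the bridge has density at most $p_{s/2}(0)/p_s(0)=2^{3/2}$ with respect to
$B$. Its second half, run backwards, has the same law as its first half, and Stratonovich
integrals change sign under this reversal. Applying the Burkholder--Davis--Gundy inequality
to each half gives, for $\lambda\ge2$,
\begin{equation}
\|a(\gamma)\|_\lambda\le C_\lambda\Big(\sqrt s\,\big\|\sup_{t\le s/2}|a(B_t)|\big\|_\lambda
+s\,\big\|\sup_{t\le s/2}|\dive a(B_t)|\big\|_\lambda\Big).
\label{eq:BDG}
\end{equation}
The same bound holds if $a$ also has a Lipschitz dependence on the path parameter, with the
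suprema extended over that parameter.

\begin{lemma}
If $|a|\le M$ and $|\dive a|\le M'$, then
\begin{equation}
\E_{x,s}\,e^{a(\gamma)}\le2^{3/2}e^{M^2}(1+s)^{3/2}\,e^{(M^2+M')s}.
\label{eq:expmom}
\end{equation}
\end{lemma}

\begin{proof}
Let $k^a_t(x,y)$ be $p_t(x-y)$ times the expectation of $e^{\int a}$ over bridges from $x$
to $y$. These kernels form a semigroup. By \eqref{eq:free} and time reversal, their
integrals over either variable are at most $e^{(M^2+M')t}$. The Cauchy--Schwarz inequality
gives $(k^a_{t/2})^2\le p_{t/2}(0)\,k^{2a}_{t/2}$. A second application of it, to the
convolution $k^a_t=k^a_{t/2}k^a_{t/2}$, gives
\[
\sup k_t^a\le p_{t/2}(0)\,e^{(2M^2+M')t}.
\]
For $s\le1$, use this with $t=s$. For $s>1$, use
$k^a_s(x,x)\le(\sup k^a_1)\int dy\,k^a_{s-1}(x,y)$. Dividing by $p_s(0)$ proves the claim.
\end{proof}

We now turn to the rings. Constants below depend only on $\sigma$ and on the order of the
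moment. For $z=(i,\rho,\theta)$ and $x=(\bx,\tau)$, write $\rho_x=|\bx-\bx_i|$. The
indicator of the disc is constant within distance $|\rho-\rho_x|$ of $\bx$, and likewise
for the step function in time. The Gaussian tails of the heat kernel therefore give
\begin{equation}
\begin{split}
|u_z-\mathbf 1_{\rho_x<\rho}|+|\nabla u_z|+|\nabla^2u_z|&\le Ce^{-|\rho-\rho_x|},\\
|v_z-\mathbf 1_{\tau>\theta}|+|v_z'|+|v_z''|&\le Ce^{-|\theta-\tau|}.
\end{split}
\label{eq:tails}
\end{equation}

\begin{lemma}
For a loop with law $P_{x,s}$, every $\lambda\ge2$ and every $0\le t\le1$,
\begin{align}
\|n_z\|_\lambda&\le
\frac{C(1+s)^3}{(1+|\rho-\rho_x|)^2(1+|\theta-\tau|)^2},
\label{eq:nz}\\
\E_{x,s}\exp\Big(t\sum_i\int d\rho\,d\theta\,d_z\Big)&\le Ce^{Cts}.
\label{eq:dz}
\end{align}
\end{lemma}

\begin{proof}
We drop the subscript on $u_z$ and $v_z$. Let $u_0=\mathbf 1_{\rho_x<\rho}$, evaluated at
the starting point $x$. Since $\oint dv=0$, we have $n_z=\pm\oint(u-u_0)\,dv$. By
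\eqref{eq:tails}, at any point $x'$ this field and its divergence are bounded by
\[
\frac{C(1+|x'-x|)^4}{(1+|\rho-\rho_x|)^2(1+|\theta-\tau|)^2}.
\]
Now \eqref{eq:BDG} gives \eqref{eq:nz}.

To prove \eqref{eq:dz}, we first separate an integer from $n_z$. Choose a smooth function
$f:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Let
$\mathcal N_z$ be the closed set on which $u$ and $v$ both lie in $[\frac13,\frac23]$. By
\eqref{eq:tails}, every point of $\mathcal N_z$ satisfies
$|\rho-\rho_x|+|\theta-\tau|\le C$.

If $\gamma$ avoids $\mathcal N_z$, the closed curve $(f(u),f(v))$ stays on the boundary of
the unit square. Then $\oint f(u)\,df(v)$ is its winding number, which is an integer. This
is clear for polygonal loops. It extends to Brownian loops because Stratonovich integrals
are limits in probability of integrals along polygonal approximations.

Next, we have the identity
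\begin{gather*}
u\,dv-f(u)\,df(v)=d\big[f(u)(v-f(v))\big]+\omega_z,\\
\omega_z=(u-f(u))\,dv-(v-f(v))\,df(u).
\end{gather*}
Since $|u-f(u)|\le3\min(u,1-u)$, and similarly for $v$, the bounds \eqref{eq:tails} imply
\begin{equation}
|\omega_z|+|\dive\omega_z|\le Ce^{-|\rho-\rho_x|-|\theta-\tau|}.
\label{eq:omega}
\end{equation}
As $d_z\le\frac12$ always, we conclude that
\begin{equation}
d_z(\gamma)\le\mathbf 1\{\gamma\text{ meets }\mathcal N_z\}+|\omega_z(\gamma)| .
\label{eq:split}
\end{equation}

For a piece of path, let $H$ denote the right-hand side of \eqref{eq:split}, evaluated on
that piece and integrated with $\sum_i\int d\rho\,d\theta$. This quantity is subadditive
under concatenation. Split the bridge into halves and use the Cauchy--Schwarz inequality
and the density bound above. The case $t=1$ of \eqref{eq:dz} then reduces to proving
\begin{equation}
\E\,e^{2H(B|_{[0,s/2]})}\le Ce^{Cs}.
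\label{eq:goal}
\end{equation}

Set $t_0=0$. Let $t_{n+1}$ be the first time after $t_n$ at which either
$|B-B_{t_n}|=1$ or one unit of time has elapsed. The increments $t_{n+1}-t_n$ are
independent, identically distributed and positive. Let $H_n$ be the value of $H$ on
$[t_n,t_{n+1}]\cap[0,s/2]$. Its indicator part is bounded by a constant.

On this piece, \eqref{eq:omega} is at most $C\pi_n(z)$, where $\pi_n(z)$ is the exponential
in \eqref{eq:omega} evaluated at $B_{t_n}$. The integral of $\pi_n$ with
$\sum_i\int d\rho\,d\theta$ is at most $8$. Apply Jensen's inequality with the normalized
weight $\pi_n$, and then apply \eqref{eq:free} to the fields $\pm32\,\omega_z/\pi_n(z)$,
stopped at the end of the piece. With $\mathcal F_n$ the history up to time $t_n$, this
gives
\[
\E\big[e^{4H_n}\,\big|\,\mathcal F_n\big]\le C_1 .
\]
Choose $c$ so large that $C_1\,\E\,e^{-2ct_1}\le1$. By the Cauchy--Schwarz inequality,
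\[
\E\big[e^{2H_n-c(t_{n+1}-t_n)}\,\big|\,\mathcal F_n\big]\le1,
\]
so $\exp\big(2\sum_{b<n}H_b-ct_n\big)$ is a nonnegative supermartingale. Stop it at the
first $n$ for which $t_n\ge s/2$. At that index $t_n\le s/2+1$, and therefore
\[
\E\,e^{2H(B|_{[0,s/2]})}\le e^{c(s/2+1)}.
\]
This proves \eqref{eq:goal}, and hence \eqref{eq:dz} for $t=1$. The case $t<1$ follows from
Jensen's inequality.
\end{proof}

\end{document}
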